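\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Unimodularity over an arbitrary field]
{Unimodularity of Poisson Hopf algebras\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Zhang proved, in characteristic zero, that an affine Poisson Hopf
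algebra is unimodular if it is connected graded as an algebra and its bracket
has degree $d\geq 0$. We decide this statement over every field. It is true in
characteristic different from two. In characteristic two it is true for reduced
algebras, and there are non-reduced counterexamples for every $d\geq0$. We also
give necessary and sufficient conditions for unimodularity that need no
homogeneity. In odd characteristic, for example, an affine Poisson Hopf algebra
is unimodular if and only if its cotangent Lie algebra is.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A Poisson algebra is unimodular when it has a volume form preserved by all
Hamiltonian derivations. This condition, due to Weinstein \cite{We}, governs
Poincar\'e duality for Poisson homology \cite{LWW} and is closely tied to the
Calabi-Yau property of quantizations and enveloping algebras \cite{Do,LWZ}.
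It has recently been used in positive characteristic as well, in the study of
Poisson centres \cite{CGWZ}.

In this paper $\Bbbk$ is an arbitrary field, \emph{affine} means finitely
generated over $\Bbbk$, and Poisson algebras are commutative, with
$\{a,a\}=0$ for all $a$.

Our starting point is a theorem of Brown and Zhang \cite[Theorem 0.1]{BZ}. Over
an algebraically closed field of characteristic zero, an affine Poisson Hopf
algebra which is connected graded as an algebra, with bracket homogeneous of
degree $d\geq0$, has modular derivation $\delta=0$. Their proof identifies
$2\delta$ with the Nakayama automorphism of the enveloping algebra and then
applies \cite{BGZ}. Two new features appear in positive characteristic. The
algebra may have nilpotent elements, and in characteristic two a formula for
$2\delta$ says nothing about $\delta$. The first causes no trouble for the
definitions, since the K\"ahler differentials of an affine commutative Hopf
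algebra always form a free module. Our main result shows that the theorem
survives each feature separately, but not the two together.

\begin{theorem}\label{thm0.1}
Consider Poisson Hopf $\Bbbk$-algebras $A$ which are affine and connected graded
as algebras, and whose bracket is homogeneous of degree $d\geq0$.
\begin{enumerate}
\item[(i)] If $\ch\Bbbk\neq2$, then the modular derivation of $A$ is zero.
\item[(ii)] If $\ch\Bbbk=2$ and $A$ is reduced, then the modular derivation of
$A$ is zero.
\item[(iii)] If $\ch\Bbbk=2$, then for every $d\geq0$ there is such an algebra
$A$ which is not unimodular.
\end{enumerate}
\end{theorem}

As in \cite{BZ}, the coproduct is not assumed to respect the grading. Parts (i)
and (ii) cover polynomial algebras over all fields.

We deduce (i) and (ii) from criteria in which the bracket need not be
homogeneous. Let $\fm$ be the kernel of the counit. The cotangent space
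$\fl=\fm/\fm^2$ is a Lie bialgebra. It is \emph{unimodular} if $\tr\ad\xi=0$ for
all $\xi\in\fl$. It is \emph{involutive} if the cobracket $\fl\to\Lambda^2\fl$
followed by the bracket $\Lambda^2\fl\to\fl$ is zero. Let $g$ be the unit of $A$
which is the ratio of the right and left invariant volume forms.

\begin{theorem}\label{thm0.2}
Let $A$ be any affine Poisson Hopf $\Bbbk$-algebra.
\begin{enumerate}
\item[(i)] If $A$ is unimodular, then so is $\fl$.
\item[(ii)] If $\ch\Bbbk$ is odd, then $A$ is unimodular if and only if $\fl$ is.
\item[(iii)] If $\ch\Bbbk=0$, then $A$ is unimodular if and only if $\fl$ is
unimodular and $u^2g^{-1}$ is Poisson central for some unit $u$.
\item[(iv)] Suppose that $\ch\Bbbk=2$ and that $A$ is reduced and admits a
connected algebra grading; for instance, $A$ may be any polynomial algebra.
Then $A$ is unimodular if and only if $\fl$ is unimodular and involutive.
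\end{enumerate}
The second condition cannot be omitted from {\rm(iii)} or from {\rm(iv)}.
\end{theorem}

The closest earlier work, apart from \cite{BZ}, concerns real Poisson-Lie groups.
Evens, Lu and Weinstein \cite{ELW} computed their modular vector fields, by a
formula containing a factor $\frac12$. It follows that a connected Poisson-Lie
group is unimodular exactly when its dual Lie algebra is; see
\cite[Example 2.3]{GIMPR}, and \cite{Lu} for homogeneous spaces. Identity
\eqref{E2.2.2} below is the formula of \cite{ELW}, which we prove for group
schemes over any field. Parts (i)--(iii) of Theorem \ref{thm0.2} follow quickly
from it, so in characteristic zero they should be regarded as the algebraic form
of that work. Characteristic two requires different arguments, and accounts for
most of the paper.

A square root of $g$ always exists on a connected real Lie group, but need not
exist in $A$. This has a consequence for the Poisson enveloping algebra
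$\mathcal U(A)$. L\"u, Wang and Zhuang \cite{LWZ} proved that $\mathcal U(A)$ is
Calabi-Yau when $A$ is smooth and unimodular. The converse fails, even for Hopf
algebras.

\begin{corollary}\label{cor0.3}
Let $\Bbbk$ be algebraically closed of characteristic zero and let $A$ be an
affine Poisson Hopf domain. Then $\mathcal U(A)$ is Calabi-Yau if and only if
$\fl$ is unimodular. This can happen when $A$ is not unimodular.
\end{corollary}

Section 1 sets up the modular derivation and the invariant differential forms.
Section 2 gives a formula for $\delta$ itself which is valid in all
characteristics. The positive assertions above are proved in Section 3, and the
three counterexamples are constructed in Section 4. We write $\Delta$ and
$\epsilon$ for the coproduct and counit.

\section{Definitions and preliminaries}

\subsection{Poisson algebras}
Let $A$ be a Poisson algebra and $\Omega$ its module of K\"ahler differentials.
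Write $L_V$ and $\iota_V$ for the Lie derivative and the contraction by
$V\in\Der A$. There is an alternating $A$-bilinear form $\pi$ on $\Omega$ with
$\pi(\dd a,\dd b)=\{a,b\}$. For $\alpha\in\Omega$ define $V_\alpha\in\Der A$ by
$\beta(V_\alpha)=\pi(\alpha,\beta)$. The Koszul bracket
$[\alpha,\beta]_\pi=L_{V_\alpha}\beta-\iota_{V_\beta}\dd\alpha$
(see \cite{Hu}) satisfies
\begin{align}
V_{[\alpha,\beta]_\pi}&=[V_\alpha,V_\beta],\tag{E1.0.1}\label{E1.0.1}\\
[\alpha,\beta]_\pi(X)&=(L_X\pi)(\alpha,\beta)+V_\alpha(\beta(X))-V_\beta(\alpha(X))
\tag{E1.0.2}\label{E1.0.2}
\end{align}
for $X\in\Der A$. These hold in any characteristic: in each case the difference
of the two sides is $A$-bilinear in $(\alpha,\beta)$ and vanishes on exact forms.

\subsection{The modular derivation}
Suppose that $\Omega$ is free of finite rank $n$. A \emph{volume form} is a
generator $\eta$ of $\Lambda^n\Omega$. Define $\dv_\eta V$ by
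$L_V\eta=(\dv_\eta V)\eta$. Then $\dv_\eta(aV)=a\dv_\eta V+V(a)$.

\begin{definition}
The \emph{modular derivation} of $A$ with respect to $\eta$ is
$\delta_\eta(a)=\dv_\eta\{a,-\}$. We call $A$ \emph{unimodular} if
$\delta_\eta=0$ for some volume form $\eta$.
\end{definition}

For a unit $u$, let $\ell(u)=u^{-1}\{-,u\}$; such derivations are called
\emph{log-Hamiltonian}. We have $\ell(uv)=\ell(u)+\ell(v)$ and
\begin{equation}\tag{E1.1.1}\label{E1.1.1}
\delta_{u\eta}=\delta_\eta+\ell(u).
\end{equation}
So $A$ is unimodular if and only if $\delta_\eta$ is log-Hamiltonian, which is
the definition used for smooth algebras in \cite{BZ,LWW}. If
$\dd x_1,\dots,\dd x_n$ is a basis of $\Omega$ and
$\eta=\dd x_1\wedge\dots\wedge\dd x_n$, then
\begin{equation}\tag{E1.1.2}\label{E1.1.2}
\delta_\eta(a)=\sum_j\frac{\partial\{a,x_j\}}{\partial x_j}.
\end{equation}

\subsection{Poisson Hopf algebras}\label{sec1.3}
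From now on $A$ is an affine \emph{Poisson Hopf algebra}: a Poisson algebra and a
Hopf algebra for which $\Delta$ preserves brackets. Applying
$\epsilon\otimes\epsilon$ to $\Delta\{a,b\}=\{\Delta a,\Delta b\}$ gives
$\epsilon\{a,b\}=2\epsilon\{a,b\}$. Hence $\{A,A\}\subseteq\fm$, and
$\fl=\fm/\fm^2$ is a Lie algebra. Fix a basis $\xi_1,\dots,\xi_n$ of $\fl$.
Regard the dual basis $\epsilon_1,\dots,\epsilon_n$ as functionals on $A$
vanishing on $\Bbbk+\fm^2$, and put
$$X_i=(\mathrm{id}\otimes\epsilon_i)\Delta,\qquad
Y_i=(\epsilon_i\otimes\mathrm{id})\Delta .$$
We use the following standard facts, which do not require $A$ to be reduced
\cite[Chapters 11 and 12]{Wa}. The module $\Omega$ is free of rank $n$. The $X_i$
form an $A$-basis of $\Der A$, and so do the $Y_i$. Moreover $[X_i,Y_j]=0$, and
there are scalars $c_{ij}^k$ with
$$[X_i,X_j]=\sum_kc_{ij}^kX_k,\qquad [Y_i,Y_j]=-\sum_kc_{ij}^kY_k .$$

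We identify $\xi_1,\dots,\xi_n$ with the basis of $\Omega$ dual to the $X_i$, so
that
$$L_{X_m}\xi_i=-\sum_lc_{ml}^i\xi_l,\qquad \dd\xi_k(X_i,X_j)=-c_{ij}^k.$$
Let $\mu=\xi_1\wedge\dots\wedge\xi_n$. Let $\mu'$ be the volume form obtained in
the same way from the $Y_i$, and define the unit $g$ by $\mu'=g\mu$.

Write $[\xi_i,\xi_j]=\sum_kf_{ij}^k\xi_k$ in $\fl$, and set
$$p_{ij}=\pi(\xi_i,\xi_j),\qquad \chi_i=\tr\ad\xi_i=\sum_jf_{ij}^j,\qquad
D\xi_k=\sum_{i<j}c_{ij}^k[\xi_i,\xi_j].$$
Thus $\pi=\sum_{i<j}p_{ij}X_i\wedge X_j$. Each $p_{ij}$ lies in $\fm$, and its
class in $\fl$ is $[\xi_i,\xi_j]$. The Lie bialgebra $\fl$ is unimodular when all
$\chi_i$ vanish, and involutive when the linear map $D:\fl\to\fl$ is zero. This
map is well known in the theory of Lie bialgebras; see for example \cite{FJ}.

Reversing the coproduct and keeping the bracket gives a Poisson Hopf algebra
$A^{\rm cop}$. This exchanges $X_i$ with $Y_i$ and $\mu$ with $\mu'$, preserves
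the $f_{ij}^k$, and changes the signs of the $c_{ij}^k$ and of $D$.

\subsection{Gradings}
An algebra $A=\bigoplus_{i\geq0}A(i)$ is \emph{connected graded} if
$A(0)=\Bbbk$; we then write $A_+=\bigoplus_{i>0}A(i)$. A bracket is
\emph{homogeneous of degree $d$} if $\{A(i),A(j)\}\subseteq A(i+j+d)$. Part (i)
of the next lemma is a Poisson version of \cite[Lemma 2.1(2)]{BGZ}.

\begin{lemma}\label{lem1.2}
Suppose that $A$ is connected graded as an algebra and that its bracket is
homogeneous of degree $d\in\mathbb Z$.
\begin{enumerate}
\item[(i)] After transporting the grading along a Poisson automorphism, we may
assume that $\fm=A_+$.
\item[(ii)] Let $x_1,\dots,x_n$ be minimal homogeneous generators of $A$. Then
$\eta=\dd x_1\wedge\dots\wedge\dd x_n$ is a volume form, and $\delta_\eta$ is
homogeneous of degree $d$.
\item[(iii)] $A$ is unimodular if and only if $\delta_\eta=0$.
\end{enumerate}
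\end{lemma}

\begin{proof}
(i) The ideal generated by $\{A,A\}$ is graded and proper, so it lies in $A_+$.
Hence the projection $\phi:A\to A/A_+=\Bbbk$ is a Poisson map, and the algebra
automorphism $\sigma=(\phi\otimes\mathrm{id})\Delta$ is Poisson. Since
$\epsilon\sigma=\phi$, we have $\sigma(A_+)=\fm$.

(ii) By (i) the number of generators is indeed $n=\dim\fl$. Their differentials
generate the free module $\Omega$ of rank $n$, and so form a basis. Now use
\eqref{E1.1.2}.

(iii) Suppose that $\delta_\eta=\ell(u)$, and let $u_0\in\Bbbk^\times$ be the
constant term of $u$. For $a\in A(i)$, the components of degree $i+d$ in
$u\delta_\eta(a)=\{a,u\}$ give $u_0\delta_\eta(a)=\{a,u_0\}=0$.
\end{proof}

In this situation a homogeneous volume form is unique up to a scalar, and
$\delta_\eta$ is what we call \emph{the} modular derivation.

\begin{lemma}\label{lem1.3}
In a reduced connected graded algebra, every unit and every element algebraic
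over $\Bbbk$ is a scalar.
\end{lemma}

\begin{proof}
The minimal primes are graded, so a unit is congruent to its constant term modulo
each of them. Their intersection is zero. For a non-scalar element, the top
component is not nilpotent, so the powers of the element have distinct degrees
and are linearly independent.
\end{proof}

\section{The modular derivation of a Poisson Hopf algebra}

We keep the notation of Section \ref{sec1.3}. No grading is used in this section.

\subsection{Derivatives of the bracket}
The following identities are familiar for Poisson-Lie groups. We include proofs
because we need them in characteristic two and for non-reduced algebras.

\begin{lemma}\label{lem2.1}
We have $L_{X_m}\pi=\sum_{i<j}f_{ij}^mX_i\wedge X_j$, and
\begin{align}
X_m(p_{ij})&=f_{ij}^m-\sum_l\big(c_{ml}^ip_{lj}+c_{ml}^jp_{il}\big),
\tag{E2.1.1}\label{E2.1.1}\\
\sum_lc_{rs}^lf_{ij}^l&=\sum_l\big(c_{rl}^if_{lj}^s+c_{rl}^jf_{il}^s
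-c_{sl}^if_{lj}^r-c_{sl}^jf_{il}^r\big),\tag{E2.1.2}\label{E2.1.2}\\
V_{\xi_k}(p_{ij})&=\sum_l\big(f_{ki}^lp_{lj}+f_{kj}^lp_{il}\big)
+\sum_{r,s}c_{rs}^kp_{ir}p_{js}.\tag{E2.1.3}\label{E2.1.3}
\end{align}
\end{lemma}

\begin{proof}
Note that $\epsilon_m\{a,b\}=\sum_{i,j}f_{ij}^m\epsilon_i(a)\epsilon_j(b)$. So
applying $\mathrm{id}\otimes\epsilon_m$ to $\Delta\{a,b\}=\{\Delta a,\Delta b\}$
gives
$$X_m\{a,b\}=\{X_ma,b\}+\{a,X_mb\}+\sum_{i,j}f_{ij}^mX_i(a)X_j(b).$$
This is the formula for $L_{X_m}\pi$. Evaluating that formula on $(\xi_i,\xi_j)$
gives \eqref{E2.1.1}. To obtain \eqref{E2.1.2}, use \eqref{E2.1.1} to compute
$\epsilon([X_r,X_s]p_{ij})$ in two ways.

By \eqref{E1.0.2}, $[\xi_i,\xi_j]_\pi=\sum_mf_{ij}^m\xi_m=[\xi_i,\xi_j]$. Write
$V_i=V_{\xi_i}=\sum_rp_{ir}X_r$, so that $p_{ij}=\xi_j(V_i)$. By the definition
of the Koszul bracket and \eqref{E1.0.1},
\begin{align*}
V_k(p_{ij})&=(L_{V_k}\xi_j)(V_i)+\xi_j([V_k,V_i])\\
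&=\pi(\xi_i,[\xi_k,\xi_j])+\dd\xi_k(V_j,V_i)+\pi([\xi_k,\xi_i],\xi_j),
\end{align*}
which is \eqref{E2.1.3}.
\end{proof}

\subsection{A formula for the modular derivation}
Let $T:\Lambda_A^2\Der A\to\Der A$ be the $A$-linear map with
$T(X_i\wedge X_j)=[X_i,X_j]$. Set
$$B=T(\pi)=\sum_kb_kX_k,\qquad\text{where}\quad b_k=\sum_{i<j}c_{ij}^kp_{ij}.$$
Each $b_k$ lies in $\fm$, and its class in $\fl$ is $D\xi_k$.

\begin{proposition}\label{pro2.2}
Passing to $A^{\rm cop}$ replaces $B$ by $-B$. Moreover
\begin{equation}\tag{E2.2.1}\label{E2.2.1}
\delta_\mu=\sum_i\chi_iX_i+B,\qquad \delta_{\mu'}=\sum_i\chi_iY_i-B,
\end{equation}
and consequently
\begin{equation}\tag{E2.2.2}\label{E2.2.2}
2\delta_\mu=\sum_i\chi_i(X_i+Y_i)-\ell(g).
\end{equation}
\end{proposition}

\begin{proof}
For derivations $V$ and $W=\sum w_kX_k$, put $\nabla_VW=\sum V(w_k)X_k$. Then
$$[V,W]=\nabla_VW-\nabla_WV+T(V\wedge W).$$
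Since $[X_i,Y_j]=0$, we have $\nabla_VY_j=-T(V\wedge Y_j)$ for $V=X_i$, and hence
for all $V$ by $A$-linearity. Substituting in the display gives
$[Y_i,Y_j]=-T(Y_i\wedge Y_j)$. So the map $T$ for $A^{\rm cop}$ is $-T$, proving
the first claim.

Put $\psi_j=\sum_lc_{jl}^l$, so that $\dv_\mu X_j=-\psi_j$. Since
$\{a,-\}=\sum_{i,j}p_{ij}X_i(a)X_j$,
$$\delta_\mu(a)=\sum_{i,j}\big(X_j(p_{ij})-\psi_jp_{ij}\big)X_i(a)
+\sum_{i,j}p_{ij}X_jX_i(a).$$
The last sum is $-B(a)$. By \eqref{E2.1.1},
$\sum_jX_j(p_{ij})=\chi_i+2b_i+\sum_l\psi_lp_{il}$. This gives the first formula
in \eqref{E2.2.1}, and the second is the same formula for $A^{\rm cop}$. Adding
them and using \eqref{E1.1.1} gives \eqref{E2.2.2}.
\end{proof}

\begin{lemma}\label{lem2.3}
If $\fl$ is involutive, then every $b_k$ is killed by every derivation of $A$.
\end{lemma}

\begin{proof}
We have $[X_m,T(\omega)]=T(L_{X_m}\omega)$ for all $\omega$. Indeed, for
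$\omega=X_i\wedge X_j$ this is the Jacobi identity, and the two sides obey the
same Leibniz rule. Hence, by Lemma \ref{lem2.1},
$$[X_m,B]=\sum_{i<j}f_{ij}^m[X_i,X_j]=\sum_k\epsilon_m(D\xi_k)X_k=0.$$
The same argument for $A^{\rm cop}$ gives $0=[Y_m,B]=\sum_kY_m(b_k)X_k$. Since
the $Y_m$ span $\Der A$, the lemma follows.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm0.2}(i)--(iii)}
\begin{proof}
Every volume form is $u\mu$ for a unit $u$. Both $B$ and $\ell(u)$ take values in
$\fm$, so \eqref{E1.1.1} and \eqref{E2.2.1} give
$\epsilon\circ\delta_{u\mu}=\sum\chi_i\epsilon_i$. This proves (i).

Suppose now that $\ch\Bbbk\neq2$ and that all $\chi_i$ are zero. By
\eqref{E2.2.2},
$$2\delta_{u\mu}=\ell(u^2g^{-1}).$$
So $\delta_{u\mu}=0$ if and only if $u^2g^{-1}$ is Poisson central, which proves
(iii). In odd characteristic $q$, take $u=g^{(q+1)/2}$. Then $u^2g^{-1}=g^q$ is
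Poisson central, which proves (ii).
\end{proof}

\subsection{Characteristic two}
In this subsection $\ch\Bbbk=2$. A matrix is \emph{alternating} if it is
symmetric with zero diagonal. For alternating $n\times n$ matrices $C,P$ over a
commutative $\Bbbk$-algebra, put
$$\langle C,P\rangle=\sum_{i<j}C_{ij}P_{ij}.$$
This serves as a substitute for one half of the trace of $CP$.

\begin{lemma}\label{lem3.1}
Let $C$ and $P$ be alternating.
\begin{enumerate}
\item[(i)] $\langle C,N+N^{t}\rangle=\tr(CN)$ for every matrix $N$.
\item[(ii)] $\langle C,PCP\rangle=\langle C,P\rangle^2$.
\item[(iii)] If $C$ and $P$ have entries in $\Bbbk$ and $CP$ is nilpotent, then
$\langle C,P\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. Let $I,J$ run over two-element subsets of
$\{1,\dots,n\}$. Write $C_I=C_{ij}$ for $I=\{i,j\}$, and $C_{I,J}$ for the
submatrix with rows $I$ and columns $J$. Then
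$$\langle C,PCP\rangle=\sum_{I,J}C_IC_J\det P_{I,J}.$$
By the Cauchy-Binet formula, the sum of the principal $2\times2$ minors of $CP$ is
$$\sum_{I,J}\det C_{I,J}\det P_{J,I}.$$
In both sums the terms $(I,J)$ and $(J,I)$ are equal, so they cancel when
$I\neq J$. What remains in each case is
$\sum_IC_I^2P_I^2=\langle C,P\rangle^2$. This proves (ii). It also proves (iii),
because the second sum is a coefficient of the characteristic polynomial of $CP$.
\end{proof}

Lemma \ref{lem2.3} alone does not make the $b_k$ constant, since derivations kill
all squares. The next result supplies what is missing.

\begin{proposition}\label{pro3.2}
If $\fl$ is involutive, then every $b_k$ is algebraic over $\Bbbk$.
\end{proposition}

\begin{proof}
Fix $k$, and let $p=(p_{ij})$ and $W_0=V_{\xi_k}$. Define matrices over $\Bbbk$
by $(a_0)_{lj}=f_{kj}^l$ and $(C_0)_{ij}=c_{ij}^k$, and recursively put
$$W_{r+1}=W_r^2,\qquad a_{r+1}=a_r^2,\qquad C_{r+1}=a_rC_r+C_ra_r^{t}.$$
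Each $W_r$ is a derivation and each $C_r$ is alternating. We claim that
\begin{equation}\tag{E3.2.1}\label{E3.2.1}
W_r(p)=a_r^{t}p+pa_r+pC_rp .
\end{equation}
For $r=0$ this is \eqref{E2.1.3}. Assume it for $r$, and drop the subscript. Then
$$W^2(p)=a^{t}W(p)+W(p)a+W(p)Cp+pCW(p).$$
On substituting for $W(p)$, each of $a^{t}pa$, $a^{t}pCp$, $pCpa$ and $pCpCp$
occurs twice. The remaining terms are $(a^2)^{t}p+pa^2+p(aC+Ca^{t})p$, proving
the claim.

By Lemma \ref{lem3.1}(i), used twice,
$$\langle C_r,a_r^{t}p+pa_r\rangle=\tr(C_rpa_r)=\tr(pa_rC_r)
=\langle C_{r+1},p\rangle.$$
Hence \eqref{E3.2.1} and Lemma \ref{lem3.1}(ii) give
$$W_r\langle C_r,p\rangle=\langle C_{r+1},p\rangle+\langle C_r,p\rangle^2 .$$
Now $\langle C_0,p\rangle=b_k$, and $W_r(b_k)=0$ by Lemma \ref{lem2.3}. By
induction, $\langle C_r,p\rangle=b_k^{2^r}$ for all $r$. All these powers of
$b_k$ therefore lie in the finite dimensional $\Bbbk$-span of the $p_{ij}$, and
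so they are linearly dependent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}{\rm(iv)}]
By Lemma \ref{lem1.3} the units of $A$ are scalars, so $A$ is unimodular if and
only if $\delta_\mu=0$. By \eqref{E2.2.1}, and since $b_k\in\fm$, this holds if
and only if all $\chi_k$ and all $b_k$ vanish. If the $b_k$ vanish, then so do
their classes $D\xi_k$. Conversely, if $D=0$, then each $b_k$ is a scalar by
Proposition \ref{pro3.2} and Lemma \ref{lem1.3}. It is zero because it lies in
$\fm$.
\end{proof}

It remains to extract involutivity from a grading. The difficulty is that the
grading tells us nothing directly about the constants $c_{ij}^k$.

\begin{lemma}\label{lem3.3}
Let $a,\beta$ be square matrices over a field, with $a$ nilpotent, and let
$Z=\beta a-a\beta$. If $Za=0$, then $Z$ is nilpotent.
\end{lemma}

\begin{proof}
Since $Za=0$, we have $\beta a^j-a^j\beta=a^{j-1}Z$ for $j\geq1$. So if
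$a^jv=0$, then $a^{j-1}(Zv+a\beta v)=0$. Put $K_j=\ker a^j+\im a$. It follows
that $ZK_j\subseteq K_{j-1}$ for $j\geq1$. Also $ZK_0=0$, and $K_j$ is the whole
space for large $j$.
\end{proof}

\begin{proposition}\label{pro3.4}
Suppose that there are integers $d\geq0$ and $d_1,\dots,d_n>0$ such that
$f_{ij}^l=0$ unless $d_l=d_i+d_j+d$. If $d_m=d_k+d$, then the coefficient of
$\xi_m$ in $D\xi_k$ is zero.
\end{proposition}

\begin{proof}
Call $d_i+d_j-d_l$ the \emph{defect} of $c_{ij}^l$. Let $\bar c_{ij}^l=c_{ij}^l$
if the defect is zero, and $\bar c_{ij}^l=0$ otherwise. In each non-zero term of
\eqref{E2.1.2}, the factor $c$ has the same defect $d_r+d_s-d_i-d_j-d$. Hence
\eqref{E2.1.2} remains true with $\bar c$ in place of $c$.

Define matrices over $\Bbbk$ by
$$a_{lj}=f_{kj}^l,\qquad \beta_{sl}=\bar c_{ms}^l,\qquad
C_{sl}=\bar c_{sl}^k,\qquad P_{lj}=f_{lj}^m.$$
Take $r=m$ and $i=k$ in \eqref{E2.1.2} for $\bar c$. We have $\bar c_{ml}^k=0$
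because $d_m+d_l>d_k$, and $f_{kl}^m=0$ because $d_k+d_l+d>d_m$. The remaining
terms read
$$\beta a=a\beta-CP.$$
The matrix $a$ is nilpotent, since it raises degrees by $d_k+d>0$. Also $Pa=0$,
because $P_{lt}a_{tj}\neq0$ would force $d_m=d_l+d_k+d_j+2d>d_k+d$. So $CP$ is
nilpotent by Lemma \ref{lem3.3}, and $\langle C,P\rangle=0$ by Lemma
\ref{lem3.1}(iii).

The coefficient in question is $\sum_{i<j}c_{ij}^kf_{ij}^m$. Only pairs with
$d_i+d_j=d_k$ contribute to it, so it equals $\langle C,P\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{thm0.1}(i), (ii)}
\begin{proof}
By Lemma \ref{lem1.2} we may assume that $\fm=A_+$, and it is enough to show that
$A$ is unimodular. Take for $\xi_i$ the classes of minimal homogeneous generators
$x_i$, of degrees $d_i>0$. Then $f_{ij}^l=0$ unless $d_l=d_i+d_j+d$. In
particular $f_{ij}^j=0$, so $\fl$ is unimodular.

In odd characteristic we are done by Theorem \ref{thm0.2}(ii). In characteristic
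zero, $A$ is reduced by Cartier's theorem \cite[11.4]{Wa}. So $g$ is a scalar by
Lemma \ref{lem1.3}, and Theorem \ref{thm0.2}(iii) applies with $u=1$.

Let $\ch\Bbbk=2$ and let $A$ be reduced. By Lemma \ref{lem1.3}, $\mu$ is a scalar
multiple of $\eta=\dd x_1\wedge\dots\wedge\dd x_n$. Hence
$B=\delta_\mu=\delta_\eta$ is homogeneous of degree $d$. Since
$B(x_k)\equiv b_k$ modulo $\fm^2$, the class of $B(x_k)$ in $\fl$ is $D\xi_k$.
Thus $D\xi_k$ is a combination of those $\xi_m$ with $d_m=d_k+d$. Proposition
\ref{pro3.4} now gives $D=0$, and $A$ is unimodular by Theorem \ref{thm0.2}(iv).
\end{proof}

\begin{remark}
When $\ch\Bbbk\neq2$, the same proof handles a bracket of any degree
$d\in\mathbb Z$. The modular derivation is zero if and only if $\chi_i=0$ for
each $i$ with $d_i=-d$. In particular it is zero if no minimal generator has
degree $-d$.
\end{remark}

\subsection{Proof of Corollary \ref{cor0.3}}
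\begin{proof}
We use the following, from \cite[Lemma 2.2 and Corollary 5.6]{LWZ}. Over our
field, let $A$ be a smooth affine Poisson domain with a volume form $\mu$. Then
$\mathcal U(A)$ is skew Calabi-Yau, its Nakayama automorphism is induced by
$2\delta_\mu$, and this automorphism is inner if and only if $2\delta_\mu$ is
log-Hamiltonian.

If $\fl$ is unimodular, then $2\delta_\mu=\ell(g^{-1})$ by \eqref{E2.2.2}.
Conversely, if $2\delta_\mu$ is log-Hamiltonian, then
$0=\epsilon\circ2\delta_\mu=2\sum\chi_i\epsilon_i$, so $\fl$ is unimodular. The
last assertion is shown by Example \ref{ex4.1}.
\end{proof}

\section{Examples and counterexamples}

The first example shows that the condition on $g$ is needed in Theorem
\ref{thm0.2}(iii).

\begin{example}\label{ex4.1}
Let $\ch\Bbbk=0$ and $A=\Bbbk[K_1^{\pm1},K_2^{\pm1},K_3^{\pm1},x_1,x_2,x_3]$,
with $K_i$ grouplike and $\Delta x_i=x_i\otimes1+K_i\otimes x_i$. Put
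$$(q_{ij})=\begin{pmatrix}0&2&-2\\-2&1&1\\2&-1&-1\end{pmatrix}.$$
The rows sum to zero, and $q_{ij}=-q_{ji}$ for $i\neq j$. Define a log-canonical
Poisson bracket by
$$\{K_i,K_j\}=0,\qquad \{K_i,x_j\}=q_{ij}K_ix_j,\qquad
\{x_i,x_j\}=q_{ij}x_ix_j\quad(i\neq j).$$
A check on generators, using $q_{ij}=-q_{ji}$ for the pair $(x_i,x_j)$, shows
that $A$ is a Poisson Hopf algebra. In $\fl$, the class of $K_i-1$ has trace
$\sum_jq_{ij}=0$, and the class of $x_j$ has trace zero. So $\fl$ is unimodular.

Up to a scalar, every volume form is
$$\eta=K_1^{m_1}K_2^{m_2}K_3^{m_3}\,\frac{\dd K_1}{K_1}\wedge\frac{\dd K_2}{K_2}
\wedge\frac{\dd K_3}{K_3}\wedge\dd x_1\wedge\dd x_2\wedge\dd x_3$$
with $m_i\in\mathbb Z$, and
$\delta_\eta(x_j)=-(q_{jj}+\sum_im_iq_{ij})x_j$. The vanishing of
$\delta_\eta(x_1)$ forces $m_2=m_3$. The vanishing of $\delta_\eta(x_2)$ then
forces $2m_1=-1$. Hence $A$ is not unimodular.
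\end{example}

\emph{From now on $\ch\Bbbk=2$.} We write $a_1=a\otimes1$ and $a_2=1\otimes a$,
and similarly in $A^{\otimes3}$.

Both remaining examples use the following construction. For an element $y$ of a
Poisson algebra $R$, the map $y\{y,-\}$ is a Poisson derivation. So the bracket
extends to $R[\tau]$ by the rule $\{\tau,-\}=y\{y,-\}$. We call this
\emph{adjoining a divided square of $y$}. The rule holds on all of $R[\tau]$. It
persists if we then adjoin a divided square $\rho$ of $t\in R$, because
$\{\tau,\rho\}=yt\{y,t\}=y\{y,\rho\}$. If $\Delta y=y_1+y_2$ and
$\Delta\tau=\tau_1+\tau_2+y_1y_2$, then
\begin{equation}\tag{E4.1.1}\label{E4.1.1}
\{\Delta\tau,-\}=\Delta y\,\{\Delta y,-\}.
\end{equation}
So $\Delta$ preserves the brackets involving $\tau$ once it preserves those
involving $y$.

The next example shows that involutivity is needed in Theorem \ref{thm0.2}(iv),
even for polynomial algebras with $\fl$ nilpotent.

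\begin{example}\label{ex4.2}
Define a bracket on $\Bbbk[s,y,v,e]$ by
$$\{y,v\}=s,\quad \{e,y\}=v,\quad \{e,v\}=sv,\quad \{e,s\}=s^2,\quad
\{s,y\}=\{s,v\}=0.$$
The only non-trivial case of the Jacobi identity is $(e,y,v)$, where
$\{e,s\}=s^2=\{v,v\}+\{y,sv\}$. Adjoin a divided square $\tau$ of $y$ to obtain
$A=\Bbbk[s,y,v,e,\tau]$. This is the coordinate ring of the group of matrices
$$\begin{pmatrix}1&y&\tau&e\\0&1&y&v\\0&0&1&s\\0&0&0&1\end{pmatrix}.$$
Thus $s$ and $y$ are primitive, and
$$\Delta\tau=\tau_1+\tau_2+y_1y_2,\quad \Delta v=v_1+v_2+y_1s_2,\quad
\Delta e=e_1+e_2+y_1v_2+\tau_1s_2.$$
One finds that $\{\Delta y,\Delta v\}=\Delta s$, $\{\Delta e,\Delta y\}=\Delta v$,
$\{\Delta e,\Delta s\}=\Delta s^2$,
$\{\Delta s,\Delta y\}=\{\Delta s,\Delta v\}=0$, and
$$\{\Delta e,\Delta v\}=s_1v_1+s_2v_2+v_1s_2+s_1v_2+y_1s_1s_2+y_1s_2^2
=\Delta(sv).$$
With \eqref{E4.1.1}, this shows that $A$ is a Poisson Hopf algebra.

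The non-zero brackets of basis elements of $\fl$ are $[\bar e,\bar y]=\bar v$ and
$[\bar y,\bar v]=\bar s$, so $\fl$ is nilpotent. However, \eqref{E1.1.2} gives
$\delta(e)=s$, so $A$ is not unimodular. Correspondingly, $D\bar e=\bar s$.
\end{example}

Our final example proves Theorem \ref{thm0.1}(iii). It arises from the previous
one by replacing $s$ with a nilpotent square $w^2$, and adding enough generators
for a change of variables to make the bracket homogeneous.

\begin{example}\label{ex4.3}
\textbf{The bracket.} On $\Bbbk[w,x,y,t,v,e]/(w^4,y^2)$ let $w$ and $x$ be
Poisson central, and put
\begin{gather*}
\{y,t\}=w,\qquad \{y,v\}=w^2,\qquad \{t,v\}=w^3,\\
\{e,y\}=v,\qquad \{e,t\}=wv,\qquad \{e,v\}=w^2v+x.
\end{gather*}
The Jacobi sum for $(y,t,v)$ is zero. Those for $(e,y,t)$, $(e,y,v)$ and
$(e,t,v)$ are $2w^3$, $w^4$ and $w^5$, which also vanish. Adjoin divided squares
$\tau$ of $y$ and $\rho$ of $t$, to obtain the Poisson algebra
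$$A=\Bbbk[w,x,y,t,v,e,\tau,\rho]/(w^4,y^2).$$

\textbf{The coproduct.} Let $w,x,y$ be primitive, and put
\begin{align*}
\Delta t&=t_1+t_2+y_1w_2, & \Delta\tau&=\tau_1+\tau_2+y_1y_2,\\
\Delta v&=v_1+v_2+y_1w_2^2, & \Delta e&=e_1+e_2+y_1v_2+\tau_1w_2^2,
\end{align*}
$$\Delta\rho=\rho_1+\rho_2+t_1t_2+y_1w_2(t_1+t_2)+\tau_1w_2^2.$$
The relations are respected, as $w^4$ and $y^2$ are primitive. Coassociativity is
clear on $t$, and holds on $\tau,v,e$ by Example \ref{ex4.2} with $s=w^2$. Using
$y^2=0$, both iterated coproducts of $\rho$ equal
\begin{multline*}
\rho_1+\rho_2+\rho_3+t_1t_2+t_1t_3+t_2t_3
+(y_1w_2+y_1w_3+y_2w_3)(t_1+t_2+t_3)\\
+y_1y_2w_3(w_2+w_3)+\tau_1w_2^2+(\tau_1+\tau_2)w_3^2.
\end{multline*}
The counit kills the generators. Order them as $w,x,y,t,v,\tau,e,\rho$. For each
generator $a$, the element $\Delta a-a_1-a_2$ involves only earlier generators,
so an antipode is defined recursively.

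\textbf{Compatibility.} The elements $\Delta w$ and $\Delta x$ are Poisson
central, and
\begin{align*}
\{\Delta y,\Delta t\}&=w_1+w_2=\Delta w,\\
\{\Delta y,\Delta v\}&=w_1^2+w_2^2=\Delta w^2,\\
\{\Delta t,\Delta v\}&=w_1^3+w_2^3+w_1w_2^2+w_1^2w_2=\Delta w^3,\\
\{\Delta e,\Delta y\}&=v_1+v_2+y_1w_2^2=\Delta v,\\
\{\Delta e,\Delta t\}&=(w_1+w_2)(v_1+v_2)+y_1w_1w_2^2+y_1w_2^3=\Delta(wv),\\
\{\Delta e,\Delta v\}&=(w_1^2+w_2^2)(v_1+v_2)+y_1w_1^2w_2^2+x_1+x_2
=\Delta(w^2v+x).
\end{align*}
The last line uses $w^4=0$. Brackets involving $\tau$ are covered by
\eqref{E4.1.1}. Those involving $\rho$ are covered in the same way by
$$\{\Delta\rho,-\}=(t_1+t_2+y_1w_2)\big(\{t_1+t_2,-\}+w_2\{y_1,-\}\big)
=\Delta t\,\{\Delta t,-\}.$$
Hence $A$ is a Poisson Hopf algebra.

\textbf{The grading.} Replace the generators $v,x,e$ by
$$z=v+wt+w^2y,\qquad r=x+w^3t,\qquad h=e+\rho+w^2\tau+yz+wyt.$$
Then $A=\Bbbk[w,y,t,\tau,\rho,z,r,h]/(w^4,y^2)$. The elements $z$ and $r$ Poisson
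commute with $y$ and $t$, and hence with $\tau$, $\rho$ and each other.
Furthermore
\begin{align*}
\{h,y\}&=v+wt+w^2y=z,\\
\{h,t\}&=wv+w^3y+wz+w^2t=0,\\
\{h,z\}&=\{e,z\}=(w^2v+x)+w^2v+w^2v=r+w^2z,\\
\{h,r\}&=\{e,r\}=w^4v=0.
\end{align*}
So, up to symmetry, the non-zero brackets of the new generators are
\begin{gather*}
\{y,t\}=w,\qquad \{\tau,t\}=yw,\qquad \{\rho,y\}=tw,\qquad
\{\tau,\rho\}=ytw,\\
\{h,y\}=z,\qquad \{h,\tau\}=yz,\qquad \{h,z\}=r+w^2z.
\end{gather*}
Given any $d\geq0$, assign degrees as follows:
$$\begin{array}{c|cccccc}
\text{generator}&y,\,t&\tau,\,\rho&w&h&z&r\\\hline
\text{degree}&1&2&d+2&d+4&2d+5&4d+9
\end{array}$$
Then $A$ is connected graded, and its bracket is homogeneous of degree $d$.

\textbf{The modular derivation.} By \eqref{E1.1.2},
$$\delta(h)=\frac{\partial z}{\partial y}+\frac{\partial(yz)}{\partial\tau}
+\frac{\partial(r+w^2z)}{\partial z}=w^2\neq0 .$$
By Lemma \ref{lem1.2}(iii), $A$ is not unimodular. This completes the proof of
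Theorem \ref{thm0.1}.
\end{example}

In Example \ref{ex4.3} the Lie bialgebra $\fl$ is nilpotent. It is also
involutive, since the only non-zero brackets among the invariant derivations are
$[X_y,X_w]=X_t$ and $[X_y,X_v]=X_e$, while
$[\bar y,\bar w]=[\bar y,\bar v]=0$ in $\fl$. So Theorem \ref{thm0.2}(iv) does
not extend to non-reduced algebras. In characteristic two, for algebras outside
the scope of that theorem, \eqref{E2.2.1} still computes the modular derivation,
but we have no simpler criterion for unimodularity.

\begin{thebibliography}{GIMPR}

\bibitem[BGZ]{BGZ}
K.A. Brown, P. Gilmartin and J.J. Zhang,
Connected (graded) Hopf algebras,
\emph{Trans. Amer. Math. Soc.} {\bf 372} (2019), 3283--3317.

\bibitem[BZ]{BZ}
K.A. Brown and J.J. Zhang,
Unimodular graded Poisson Hopf algebras,
\emph{Bull. London Math. Soc.} {\bf 50} (2018), 887--898; arXiv:1709.01772.

\bibitem[CGWZ]{CGWZ}
K. Chan, J. Gaddis, R. Won and J.J. Zhang,
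Log-ozone groups and centers of polynomial Poisson algebras,
arXiv:2507.06940.

\bibitem[Do]{Do}
V.A. Dolgushev,
The Van den Bergh duality and the modular symmetry of a Poisson variety,
\emph{Selecta Math.} (N.S.) {\bf 14} (2009), 199--228.

\bibitem[ELW]{ELW}
S. Evens, J.-H. Lu and A. Weinstein,
Transverse measures, the modular class and a cohomology pairing for Lie
algebroids,
\emph{Quart. J. Math. Oxford} {\bf 50} (1999), 417--436.

\bibitem[FJ]{FJ}
M.A. Farinati and A.P. Jancsa,
BV algebras with applications to Lie bialgebras and Poisson cohomology,
arXiv:2306.02004.

\bibitem[GIMPR]{GIMPR}
I. Gutierrez-Sagredo, D. Iglesias Ponte, J.C. Marrero, E. Padr\'on and
Z. Ravanpak,
Unimodularity and invariant volume forms for Hamiltonian dynamics on
Poisson-Lie groups,
arXiv:2207.05511.

\bibitem[Hu]{Hu}
J. Huebschmann,
Poisson cohomology and quantization,
\emph{J. Reine Angew. Math.} {\bf 408} (1990), 57--113.

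\bibitem[Lu]{Lu}
J.-H. Lu,
A note on Poisson homogeneous spaces,
arXiv:0706.1337.

\bibitem[LWW]{LWW}
J. Luo, S.-Q. Wang and Q.-S. Wu,
Twisted Poincar\'e duality between Poisson homology and Poisson cohomology,
\emph{J. Algebra} {\bf 442} (2015), 484--505.

\bibitem[LWZ]{LWZ}
J. L\"u, X. Wang and G. Zhuang,
Homological unimodularity and Calabi-Yau condition for Poisson algebras,
\emph{Lett. Math. Phys.} {\bf 107} (2017), 1715--1740.

\bibitem[Wa]{Wa}
W.C. Waterhouse,
\emph{Introduction to Affine Group Schemes},
Graduate Texts in Mathematics {\bf 66}, Springer, 1979.

\bibitem[We]{We}
A. Weinstein,
The modular automorphism group of a Poisson manifold,
\emph{J. Geom. Phys.} {\bf 23} (1997), 379--394.

\end{thebibliography}
\end{document}
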